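\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\uu}{\mathfrak{u}}

\begin{document}

\title{Unbounded convergence through centred truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a lattice uniformity $u$ on a distributive lattice, let $u^*$ be the weakest lattice uniformity agreeing with $u$ on order bounded sets. Abela, Chetcuti and Weber proved that if $u$ comes from a locally solid topology $\tau$ on a Riesz space, or on a commutative $\ell$-group, then $u^*$ induces the unbounded topology $\uu\tau$. We give a simpler proof of this theorem, including its version relative to a solid subgroup. The point is that $|y-x|\wedge a$ is exactly the distance from $x$ to the truncation of $y$ to $[x-a,x+a]$. We also shorten the proofs of the results with which these authors answered four questions of Taylor, and of their theorem that $u=u^*$ for exhaustive $u$.
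\end{abstract}
\maketitle

\section{Introduction}

Weber's uniform lattices \cite{W91,W93} retain the order and the uniformity of a locally solid Riesz space, but not its addition. It is therefore natural to ask which notions from the theory of Riesz spaces can be expressed without sums and differences.

One such notion is unbounded convergence, studied for locally solid topologies in \cite{DEM,T}. Let $(G,\tau)$ be a locally solid commutative $\ell$-group and $A$ a solid subgroup. Then $\uu_A\tau$ denotes the topology in which $x_\gamma\to x$ iff $|x_\gamma-x|\wedge a\to0$ w.r.t.\ $\tau$ for all $a\in A_+$, and $\uu\tau:=\uu_G\tau$. The main theorem of Abela, Chetcuti and Weber \cite[Theorem 4.9]{ACW} says that $\uu_A\tau$ is induced by the weakest lattice uniformity that agrees with the uniformity of $\tau$ on all intervals $[s,t]$ with $t-s\in A_+$. In particular, $\uu\tau$ depends only on the underlying uniform lattice.

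The theorem amounts to describing unbounded convergence by the truncations $f_{s,t}(y):=(y\wedge t)\vee s$. For order convergence such a description goes back to Papangelou \cite[Proposition 7.2]{P}. Following him, the proof in \cite{ACW} computes the truncations to $[x-a,x]$ and $[x,x+a]$, reassembles $|y-x|\wedge a$ from them by a disjointness argument, and compares two neighbourhood systems using the continuity of addition. Bilokopytov \cite[Proposition 3.1(iv)]{B} has a proof for locally solid convergences on Riesz spaces. It also treats positive and negative parts separately. For the opposite implication it uses that the unbounded modification is again locally solid and additive, and that it agrees with the given convergence on intervals.

Here we truncate only once, to an interval centred at the limit, and use
\[
|f_{x-a,x+a}(y)-x|=|y-x|\wedge a .
\]
This is an elementary formula, which holds because $f_{-a,a}$ is an odd lattice homomorphism. We claim no novelty for it, only for its use here. It removes the decomposition, the disjointness argument and the addition of null nets, and no property of $\uu_A\tau$ has to be established beforehand. For $A=G$ it gives both implications. For general $A$ we also use the form of Birkhoff's inequality found in \cite[Lemma 2.7]{ACW}, which we prove as well. No result of \cite{ACW} is assumed.

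The paper is arranged like \cite{ACW}, whose results we number as in the arXiv version. Section 2 shortens the subnet construction behind the answers to \cite[Question 5.10]{T} and \cite[Question 18.51]{TT}; the main theorem does not depend on it. Section 3 introduces $u^*$. Section 4 contains the proof of the main theorem (Lemma \ref{key} and Theorem \ref{main}). Section 5 treats sublattices, including \cite[Questions 2.13 and 3.3]{T}, and exhaustive uniformities. There the semimetrics, completions and quotients of \cite{ACW} are replaced by uniform approximation with truncations.

\section{Order convergence and subnets}

Subnets are taken along increasing maps with cofinal range.

\begin{defi}
Let $(x_\gamma)_{\gamma\in\Gamma}$ be a net and $x$ a point in a poset $P$.
\begin{enumerate}[{\rm(i)}]
\item The net \emph{$O_1$-converges} to $x$ if there are nets $y_\gamma\uparrow x$ and $z_\gamma\downarrow x$, indexed by $\Gamma$, with $y_\gamma\le x_\gamma\le z_\gamma$ eventually.
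\item It \emph{$O_2$-converges} to $x$ if there are an upward directed set $M$ and a downward directed set $N$ with $\sup M=x=\inf N$ such that each $[m,n]$, $m\in M$, $n\in N$, contains a tail of the net.
\item For $F\subseteq P^P$, it \emph{$FO_i$-converges} to $x$ if $f(x_\gamma)$ $O_i$-converges to $f(x)$ for each $f\in F$.
\end{enumerate}
\end{defi}

Clearly $FO_1$-convergence implies $FO_2$-convergence, and the latter passes to subnets. The next proof uses a cofinal subset of a product, as do the original proof and \cite[Theorem 4.1]{B}. Taking the full product over $F$ dispenses with the partial functions of \cite{ACW}, and makes the controlling nets coordinate projections.

\begin{theo}[\cite{ACW}, Theorem 2.4]\label{subnet}
Every net that $FO_2$-converges to $x$ has a subnet that $FO_1$-converges to $x$.
\end{theo}

\begin{proof}
Let $M_f,N_f$ witness the $O_2$-convergence of $f(x_\gamma)$ to $f(x)$, and give $N_f$ the reverse order. Let $\mathcal K$ be the set of finite subsets of $F$, ordered by inclusion. In the directed set $\Gamma\times\mathcal K\times\prod_{f\in F}(M_f\times N_f)$ consider
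\[
\Lambda:=\bigl\{\bigl(\gamma,K,(m_f,n_f)_{f\in F}\bigr):\ m_f\le f(x_\gamma)\le n_f\text{ for all }f\in K\bigr\}.
\]
Since $K$ is finite, any element of the product can be moved into $\Lambda$ by increasing $\gamma$. So $\Lambda$ is cofinal, hence directed, and each coordinate projection is increasing on $\Lambda$ with cofinal range. The first coordinate thus defines a subnet. For each $f\in F$ we have $m_f\uparrow f(x)$ and $n_f\downarrow f(x)$ along $\Lambda$, and eventually $f\in K$, so that $m_f\le f(x_\gamma)\le n_f$.
\end{proof}

\begin{cor}\label{adh}
\begin{enumerate}[{\rm(i)}]
\item The $FO_1$-limits and the $FO_2$-limits of nets in a given subset of $P$ form the same set.
\item If $FO_1$-convergence implies convergence to the same point in a topology $\tau$ on $P$, then so does $FO_2$-convergence.
\end{enumerate}
\end{cor}

\begin{proof}
(i) is immediate. If (ii) failed, some net would $FO_2$-converge to a point $x$ while staying outside a $\tau$-neighbourhood of $x$. Theorem \ref{subnet} would give an $FO_1$-convergent net doing the same.
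\end{proof}

\section{Lattice uniformities and truncations}

A uniformity on a lattice is a \emph{lattice uniformity} if $\vee$ and $\wedge$ are uniformly continuous. Let $u$ be such a uniformity on a distributive lattice $L$, and put $J(L):=\{(s,t)\in L^2:s\le t\}$. For $(s,t)\in J(L)$ the \emph{truncation}
\[
f_{s,t}(x):=(x\wedge t)\vee s=(x\vee s)\wedge t
\]
is a lattice homomorphism which maps $L$ into $[s,t]$ and fixes each point of $[s,t]$.

For $\emptyset\ne J\subseteq J(L)$, let $u_J$ be the initial uniformity of the maps $f_{s,t}:L\to(L,u)$, $(s,t)\in J$, and let $u^*:=u_{J(L)}$. Thus
\begin{equation}\label{conv}
x_\gamma\to x\ \ (u_J)\quad\Longleftrightarrow\quad f_{s,t}(x_\gamma)\to f_{s,t}(x)\ \ (u)\ \text{ for all }(s,t)\in J.
\end{equation}
The following is \cite[Proposition 4.2(iii)]{ACW}. We include its routine proof.

\begin{prop}\label{weakest}
The uniformity $u_J$ is coarser than $u$, and is the weakest lattice uniformity agreeing with $u$ on each $[s,t]$, $(s,t)\in J$. In particular, $u^*$ is the weakest lattice uniformity agreeing with $u$ on order bounded sets.
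\end{prop}

\begin{proof}
Let $f=f_{s,t}$ with $(s,t)\in J$. The map $(x,y)\mapsto f(x\vee y)=f(x)\vee f(y)$ is uniformly continuous from $(L,u_J)^2$ to $(L,u)$, and likewise for $\wedge$. So $u_J$ is a lattice uniformity. Each $f$ is uniformly continuous for $u$, whence $u_J\subseteq u$. Since $f$ is the identity on $[s,t]$, the two uniformities agree there.

If a lattice uniformity $v$ agrees with $u$ on these intervals, then each $f$ is uniformly continuous from $(L,v)$ to $([s,t],v)=([s,t],u)$. Hence $u_J\subseteq v$.
\end{proof}

\section{The uniformity $u^*$ and unbounded convergence}

In this section $G$ is a commutative $\ell$-group. We use the following basic facts \cite[Chapter XIII]{Bi}: the lattice $G$ is distributive, translations preserve $\vee$ and $\wedge$, negation interchanges them, and $|x|:=x\vee(-x)\ge0$.

A set is \emph{solid} if with $x$ it contains every $y$ with $|y|\le|x|$. A group topology $\tau$ is \emph{locally solid} if the solid $0$-neighbourhoods form a base at $0$. Its uniformity is then a lattice uniformity \cite{W91}, and plainly
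\begin{equation}\label{solid}
|z_\gamma|\le|w_\gamma|\ \text{ and }\ w_\gamma\to0\quad\Longrightarrow\quad z_\gamma\to0 .
\end{equation}

\begin{lem}\label{key}
Let $x,y\in G$, $a\in G_+$ and $s\le t$ in $G$. Then
\begin{enumerate}[{\rm(i)}]
\item $|f_{x-a,x+a}(y)-x|=|y-x|\wedge a$;
\item $|f_{s,t}(y)-f_{s,t}(x)|\le|y-x|\wedge(t-s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) After a translation, $x=0$. The homomorphism $g:=f_{-a,a}$ is odd, because $-g(y)=((-y)\vee(-a))\wedge a=g(-y)$. Therefore
\[
|g(y)|=g(y)\vee g(-y)=g(|y|)=|y|\wedge a .
\]

(ii) With $c:=|y-x|$ we have $f_{s,t}(y)\le f_{s+c,t+c}(x+c)=f_{s,t}(x)+c$. Also $f_{s,t}(y)-f_{s,t}(x)\le t-s$. Now interchange $x$ and $y$.
\end{proof}

\begin{theo}[\cite{ACW}, Theorem 4.9]\label{main}
Let $\tau$ be a locally solid group topology on $G$, not necessarily Hausdorff, and $u$ its uniformity. Let $A$ be a solid subgroup and $J:=\{(s,t)\in G^2:t-s\in A_+\}$. Then
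\[
x_\gamma\to x\ \ (u_J)\quad\Longleftrightarrow\quad|x_\gamma-x|\wedge a\to0\ \ (\tau)\ \text{ for all }a\in A_+ .
\]
That is, the $u_J$-topology is $\uu_A\tau$. In particular, the $u^*$-topology is $\uu\tau$.
\end{theo}

\begin{proof}
We use \eqref{conv} and \eqref{solid}. If $x_\gamma\to x$ $(u_J)$ and $a\in A_+$, then $(x-a,x+a)\in J$, and so
\[
|x_\gamma-x|\wedge a=|f_{x-a,x+a}(x_\gamma)-x|\to0 .
\]
Conversely, if the right-hand condition holds and $(s,t)\in J$, then
\[
|f_{s,t}(x_\gamma)-f_{s,t}(x)|\le|x_\gamma-x|\wedge(t-s)\to0 .\qedhere
\]
\end{proof}

The proof also shows that the right-hand condition is the convergence of a topology, so this fact from \cite[Theorem 2.3]{T} need not be known in advance.

\begin{rem}
For $A=G$, part (ii) of Lemma \ref{key} can be omitted. Every $[s,t]$ lies in some $[x-a,x+a]$, and then $f_{s,t}=f_{s,t}\circ f_{x-a,x+a}$. As $f_{s,t}$ is $\tau$-continuous, it suffices to test \eqref{conv} on intervals centred at $x$. On these the theorem is just the identity (i).
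\end{rem}

\begin{rem}
Only \eqref{solid} and invariance under translations were used in the proof of Theorem \ref{main}. Both hold for $O_i$-convergence: if $m\le w\le n$ and $m\le0\le n$, then $|z|\le|w|$ gives $m-n\le z\le n-m$. Hence $|x_\gamma-x|\wedge a$ $O_i$-converges to $0$ for all $a\in A_+$ iff $x_\gamma$ $FO_i$-converges to $x$, where $F=\{f_{s,t}:(s,t)\in J\}$. For this $F$, parts (i) and (ii) of Corollary \ref{adh} are the answers given in \cite{ACW} to \cite[Question 18.51]{TT} and \cite[Question 5.10]{T}, respectively.
\end{rem}

\section{Sublattices and exhaustive uniformities}

We return to a lattice uniformity $u$ on a distributive lattice $L$. The classical \emph{median} \cite{BK}
\[
m(x,y,z):=(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)=f_{y\wedge z,\,y\vee z}(x)
\]
is symmetric in its three arguments and satisfies $m(x,x,z)=x$.

\begin{theo}[\cite{ACW}, Theorem 5.8]\label{closed}
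A sublattice $S$ of $L$ is (sequentially) $u$-closed iff it is (sequentially) $u^*$-closed.
\end{theo}

\begin{proof}
One implication follows from $u^*\subseteq u$. For the other, let a net (or sequence) $(s_\alpha)$ in $S$ converge to $x$ w.r.t.\ $u^*$, and fix $s\in S$. By \eqref{conv} and the symmetry of $m$, we have, w.r.t.\ $u$,
\[
m(s_\alpha,s_\beta,s)\xrightarrow[\alpha]{}m(x,s_\beta,s)\xrightarrow[\beta]{}m(x,x,s)=x .
\]
The terms on the left belong to $S$. Hence so do those in the middle, and hence so does $x$.
\end{proof}

By Theorem \ref{main}, this contains the answer to \cite[Question 2.13]{T}. Iterated limits were already used in \cite{ACW}. For order convergence, \cite[Section 4]{AC} needs three of them in infinitely distributive lattices, and \cite{GL} needs two in Riesz spaces. The median gives two in every distributive lattice.

The remaining results rest on the fact that uniform limits preserve uniform continuity.

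\begin{lem}\label{approx}
Let $g:L\to L$. Suppose that for each $U\in u$ there is $(s,t)\in J$ with $(f_{s,t}(x),g(x))\in U$ for all $x\in L$. Then $g:(L,u_J)\to(L,u)$ is uniformly continuous.
\end{lem}

\begin{proof}
For symmetric $U$ and the corresponding $(s,t)$, the relation $(f_{s,t}(x),f_{s,t}(y))\in U$ implies $(g(x),g(y))\in U\circ U\circ U$.
\end{proof}

\begin{prop}[\cite{ACW}, Corollary 5.4]\label{dense}
If $S$ is a dense sublattice of $(L,u)$, then $u^*|_S=(u|_S)^*$.
\end{prop}

\begin{proof}
The continuous map $(p,q)\mapsto(p\wedge q,p\vee q)$ sends $L^2$ onto $J(L)$ and $S^2$ onto $J(S)$, so $J(S)$ is dense in $J(L)$. Since $(x,s,t)\mapsto(x\wedge t)\vee s$ is uniformly continuous, every truncation is uniformly approximated by truncations with endpoints in $S$. Lemma \ref{approx} gives $u^*=u_{J(S)}$, and the restriction of $u_{J(S)}$ to $S$ is $(u|_S)^*$ by definition.
\end{proof}

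\begin{theo}[cf.\ \cite{ACW}, Theorem 5.7]\label{completion}
Let $H$ be a dense $\ell$-subgroup of a locally solid commutative $\ell$-group $(G,\tau)$, and $\sigma:=\tau|_H$. Then $\uu\tau=\tau$ iff $\uu\sigma=\sigma$.
\end{theo}

\begin{proof}
Theorem \ref{main} and Proposition \ref{dense} give $\uu\tau\subseteq\tau$ and $(\uu\tau)|_H=\uu\sigma$. So $\uu\tau=\tau$ implies $\uu\sigma=\sigma$.

Now let $\uu\sigma=\sigma$, and let $U$ be a closed $0$-neighbourhood in $(G,\tau)$. There is a $\uu\tau$-open set $W\ni0$ with $W\cap H\subseteq U$. As $W$ is $\tau$-open and $H$ is dense, $W\subseteq\overline{W\cap H}^{\,\tau}\subseteq U$. Thus the translation invariant topologies $\uu\tau$ and $\tau$ have the same $0$-neighbourhoods.
\end{proof}

Applied to a Hausdorff locally solid Riesz space inside its completion, this is the answer to \cite[Question 3.3]{T}.

Finally, $u$ is called \emph{exhaustive} if all monotone nets in $L$ are Cauchy. The next theorem is obtained in \cite{ACW} by passing to the Hausdorff quotient and to its completion, which is a complete lattice by results of \cite{W93}. It is enough to apply the definition to $L$ itself, regarded as a net.

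\begin{theo}[\cite{ACW}, Theorem 5.14]
If $u$ is exhaustive, then $u^*=u$.
\end{theo}

\begin{proof}
Given $U\in u$, choose $V\in u$ such that $(p,q)\in V$ implies $(x\wedge p,x\wedge q)\in U$ for all $x$. The increasing net $(p)_{p\in L}$ is Cauchy, so there is $t\in L$ with $(t,t\vee x)\in V$ for all $x$. Meeting with $x$ gives $(x\wedge t,x)\in U$ for all $x$.

Dually, there is $s\in L$, which we may take below $t$, with $(y\vee s,y)\in U$ for all $y$. Putting $y=x\wedge t$, we get $(f_{s,t}(x),x)\in U\circ U$ for all $x$. By Lemma \ref{approx}, the identity $(L,u^*)\to(L,u)$ is uniformly continuous, i.e.\ $u\subseteq u^*$. The reverse inclusion is in Proposition \ref{weakest}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} K. Abela and E. Chetcuti, \emph{Unbounded order convergence on infinitely distributive lattices}, arXiv:2405.07366.

\bibitem{ACW} K. Abela, E. Chetcuti and H. Weber, \emph{Lattice uniformities inducing unbounded convergence}, J. Math. Anal. Appl. \textbf{523} (2023), Paper No. 126994; arXiv:2209.09831.

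\bibitem{B} E. Bilokopytov, \emph{Locally solid convergences and order continuity of positive operators}, arXiv:2202.02536.

\bibitem{Bi} G. Birkhoff, \emph{Lattice theory}, 3rd ed., Amer. Math. Soc., Providence, 1967.

\bibitem{BK} G. Birkhoff and S. A. Kiss, \emph{A ternary operation in distributive lattices}, Bull. Amer. Math. Soc. \textbf{53} (1947), 749--752.

\bibitem{DEM} Y. A. Dabboorasad, E. Yu. Emelyanov and M. A. A. Marabeh, \emph{$u\tau$-Convergence in locally solid vector lattices}, arXiv:1706.02006.

\bibitem{GL} N. Gao and D. H. Leung, \emph{Smallest order closed sublattices and option spanning}, arXiv:1703.09748.

\bibitem{P} F. Papangelou, \emph{Order convergence and topological completion of commutative lattice-groups}, Math. Ann. \textbf{155} (1964), 81--107.

\bibitem{T} M. A. Taylor, \emph{Unbounded topologies and $uo$-convergence in locally solid vector lattices}, J. Math. Anal. Appl. \textbf{472} (2019), 981--1000; arXiv:1706.01575.

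\bibitem{TT} M. A. Taylor, \emph{Unbounded convergences in vector lattices}, M.Sc. thesis, University of Alberta, 2018.

\bibitem{W91} H. Weber, \emph{Uniform lattices I: A generalization of topological Riesz spaces and topological Boolean rings}, Ann. Mat. Pura Appl. \textbf{160} (1991), 347--370.

\bibitem{W93} H. Weber, \emph{Uniform lattices II: Order continuity and exhaustivity}, Ann. Mat. Pura Appl. \textbf{165} (1993), 133--158.

\end{thebibliography}

\end{document}
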